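\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{TheoIntro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Def*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{Irreducible representations of the reflection equation algebra by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

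\begin{document}

\begin{abstract}
Moore classified the irreducible bounded $*$-representations of the reflection equation algebra of $GL(N,\C)$, for $0<q<1$, by a shape matrix and a central $*$-character. We give a short proof. Eliminating the first column of the generating matrix reduces a representation of size $N$ to one of size $N-1$ or $N-2$, and the theorem follows by induction. The existence of shapes and the list of possible central characters, which are inputs to the original proof, are obtained along the way.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main result}

Fix $0<q<1$ and put $\kappa=q^{-1}-q$. Let $V=\C^N$ with its standard basis, and define the \emph{braid operator} on $V\otimes V$ by
\begin{equation}\label{EqR}
\hat R(e_a\otimes e_b)=q^{-\delta_{ab}}\,e_b\otimes e_a+\kappa\,\delta_{a>b}\,e_a\otimes e_b .
\end{equation}
It is self-adjoint, it satisfies the braid relation, and $\hat R-\hat R^{-1}=\kappa$. Its eigenvalues therefore lie in $\{q^{-1},-q\}$.

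\begin{Def*}
The \emph{reflection equation algebra} $\mcO_q(H(N))$ is the unital $*$-algebra generated by the entries of an $N\times N$ matrix $Z=Z^*$, subject to
\begin{equation}\label{EqRE}
\hat R_{12}Z_{23}\hat R_{12}Z_{23}=Z_{23}\hat R_{12}Z_{23}\hat R_{12}.
\end{equation}
\end{Def*}

A bounded $*$-representation on a Hilbert space $\mcH\neq0$ is thus a self-adjoint operator $Z$ on $V\otimes\mcH$ satisfying \eqref{EqRE}. We call it a \emph{solution of size $N$}. Size $0$ is allowed, and such a solution is irreducible when $\dim\mcH=1$.

Equation \eqref{EqRE} goes back to Cherednik \cite{Ch84}, and the algebraic theory can be found in \cite{Maj95,KS97}. The Hilbert space representations were studied by De Commer and Moore \cite{DCM24,DCM25}, who attached two invariants to an irreducible solution.

The first is the \emph{central $*$-character}. The centre of $\mcO_q(H(N))$ is a polynomial algebra on self-adjoint elements $\sigma_1,\dots,\sigma_N$, and the Cayley--Hamilton identity
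\begin{equation}\label{EqCH}
\chi_Z(Z)=0,\qquad\text{where}\quad \chi_Z(x)=x^N-\sigma_1x^{N-1}+\dots+(-1)^N\sigma_N,
\end{equation}
holds \cite{GPS97,JW20}. (The $\sigma_k$ are normalised as in \cite{DCM24}.) We identify a central character with the corresponding scalar polynomial $\chi_Z$, and call its roots, counted with multiplicity, the \emph{roots of $Z$}.

\begin{Def*}
A monic polynomial is \emph{admissible} if its roots are real, its non-zero roots are simple, and the ratio of any two roots of the same sign lies in $q^{2\Z}$. Its \emph{signature} records the numbers of positive, negative and zero roots.
\end{Def*}

The second invariant is the \emph{shape}, which records the position and the phase of the first non-zero quantum minor of each size (Definition \ref{DefShape}). It is given by a matrix of the following kind.

\begin{Def*}
A \emph{self-adjoint shape} is a Hermitian matrix with at most one non-zero entry in each column, all non-zero entries being unimodular. Its \emph{signature} records the numbers of positive, negative and zero eigenvalues.
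\end{Def*}

The following is the main theorem of Moore's paper \cite{Mo25}.

\begin{TheoIntro}\label{TheoMain}
Every irreducible bounded $*$-representation of $\mcO_q(H(N))$ has a self-adjoint shape $S$ and an admissible central $*$-character $s$, and $S$ and $s$ have the same signature. The assignment of $(S,s)$ is a bijection from the unitary equivalence classes of irreducible representations onto the set of all such pairs.
\end{TheoIntro}

In \cite{Mo25} the allowed $s$ are described as the central characters of \emph{big cell} representations, whose shapes are diagonal with the zeros at the end. Applied to these shapes, Theorem \ref{TheoMain} shows that this is the same list. The signature of a shape is defined there by moving to a big cell with the $\mcO_q(U(N))$ coaction. That coaction fixes the centre, so the two notions of signature also agree.

Moore's proof starts from the existence of shapes \cite{DCM25}, the classification of big cell representations and central characters \cite{DCM24}, and the classification of characters \cite{Mud02}. It uses Laplace and Muir expansions to restrict shapes to smaller $N$, and builds a highest weight theory from the minors of all the restricted shapes. It then follows arbitrary shapes and their weights through the $\mcO_q(U(N))$ coaction, and determines the shapes of the finite dimensional representations.

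We replace all of this by an induction on $N$. Let $Z_{j1}$ be the first non-zero entry in the first column of an irreducible solution. On the top eigenspace of $|Z_{j1}|$, the rows and columns numbered $1$ and $j$ give a scalar matrix $E$ of size one or two. The other rows and columns, rescaled and shifted, give a smaller solution $W$, which plays the role of a Schur complement. The triple $(j,E,W)$ determines $Z$. The shape of $Z$ is assembled from those of $E$ and $W$, and $\chi_Z(x)=\det(x-E)\chi_W(x)$. The eigenvalues of $E$ are forced to be the extreme roots of $Z$, and uniqueness follows. For existence we rebuild the first column by calculations with $2\times2$ matrices. None of the results listed in the previous paragraph is assumed. From the literature on $\mcO_q(H(N))$ we take only the description of the centre, the identity \eqref{EqCH}, and the standard constructions of quantum minors and coactions.

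Several of the ideas are borrowed. The use of the top eigenspace of a $q$-commuting element comes from the representation theory of quantized function algebras \cite{LS91}, and it also underlies \cite{DCM24,Mo25}. The blocks $E$ are those of the ``enhanced shapes'' used in the classical limit in \cite{DCM25}. Lemma \ref{LemSylvester} is a variant of Sylvester's determinant identity, whose version for quantum matrices is in \cite{KL95}. Section \ref{SecRoots} uses the product formula for the characteristic polynomial from \cite{GPS97} and the spectral method of Okounkov and Vershik \cite{OV96}; shifts of a single root by a power of $q$ also occur in \cite{IP09}. The plan for existence, which changes the shape with one coaction and the central character with another, is Moore's.

The paper is organised as follows. Section \ref{SecMinors} sets up quantum minors and shapes, and Section \ref{SecRoots} explains how to move one root of a solution. The elimination step is carried out in Section \ref{SecElim}, and its effect on shapes and roots is found in Section \ref{SecShapeRoots}. Section \ref{SecConstr} reverses the step. Theorem \ref{TheoMain} is deduced in Section \ref{SecClass}.

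We close with some notation. We write $[N]=\{1,\dots,N\}$, and $n_I(a)=|\{i\in I: i<a\}|$ for $I\subseteq[N]$. The symbol $\delta$ with a condition as subscript is $1$ if the condition holds and $0$ otherwise. Subsets of $[N]$ of equal size are listed increasingly and compared lexicographically. For $B\subseteq[N]$, the span of the $e_b$ with $b\in B$ is $V_B$. A matrix indexed by $B$ is regarded as a matrix of size $|B|$ through the order of $B$.

\section{Quantum minors and shapes}\label{SecMinors}

\subsection{Quantum minors}

Let $Z$ be a solution on $\mcH$. In $V^{\otimes k}\otimes\mcH$ we count the copies of $V$ from the right. Let $R_m$ be $\hat R$ acting on copies $m+1$ and $m$, let $X_1$ be $Z$ acting on the first copy and $\mcH$, and put
\[
X_{m+1}=R_mX_mR_m .
\]
Equation \eqref{EqRE} says that $X_1X_2=X_2X_1$, so these operators define an action of the affine Hecke algebra. In particular the $X_m$ are commuting self-adjoint operators, and
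\begin{equation}\label{EqJM}
R_m \text{ commutes with } X_m+X_{m+1},\ \ X_mX_{m+1},\ \text{ and } X_l\ \ (l\neq m,m+1).
\end{equation}

Let $\Lambda$ be the quotient of the tensor algebra of $V$ by the ideal generated by the range of $\hat R+q$, and let $\wedge$ be the quotient map. The elements $\theta_a=\wedge e_a$ satisfy
\[
\theta_a^2=0,\qquad \theta_b\theta_a=-q\,\theta_a\theta_b\quad(a<b),
\]
and the increasing products $\theta_I$ form a basis. We have $\wedge R_m=-q\wedge$, and $\wedge$ identifies $\Lambda^k$ with the \emph{antisymmetric} tensors, on which every $R_m$ acts as $-q$. By \eqref{EqJM}, the operator $D(x)=(X_1-x)\cdots(X_k-x)$ acts on $\Lambda^k\otimes\mcH$. We write
\[
D(x)(\theta_J\otimes\xi)=\sum_I\theta_I\otimes Z_{IJ}(x)\xi,\qquad Z_{IJ}=Z_{IJ}(0),
\]
and call the $Z_{IJ}$ the \emph{minors} of $Z$. They are $q^{k(k-1)}$ times the quantum minors of \cite{DCM24,DCM25,Mo25}. Indeed, those are the images of the minors of a quantum matrix under transmutation \cite[Section 7.4]{Maj95}. Transmutation sends the product of $k$ copies of the quantum matrix to $X_1\cdots X_k$ divided by the full twist, which is $q^{k(k-1)}$ on $\Lambda^k$. This positive factor will play no role.

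Minors can be computed one column at a time. Define operators $T_{lp}$ on $\Lambda$ by moving $e_p$ through $y\in\Lambda^k$, that is, by $R_1\cdots R_k(e_p\otimes y)=\sum_lT_{lp}(y)\otimes e_l$. From \eqref{EqR},
\begin{equation}\label{EqT}
T_{pp}(\theta_I)=q^{-\delta_{p\in I}}\theta_I,\qquad
T_{lp}(\theta_I)=\kappa(-q)^{-n_I(l)}\,\theta_p\theta_{I\setminus\{l\}}\quad(l\in I,\ l<p),
\end{equation}
and $T_{lp}(\theta_I)=0$ in the remaining cases. Put
\begin{equation}\label{EqEta}
\eta_p(y\otimes\xi)=(-q)^k\sum_{i,l}T_{lp}(y)\,\theta_i\otimes Z_{il}\xi\qquad(y\in\Lambda^k).
\end{equation}
Since $X_{k+1}=R_k\cdots R_1X_1R_1\cdots R_k$, we have $\wedge X_{k+1}(e_p\otimes v)=\eta_p(\wedge v)$. Hence, for indices in any order,
\begin{equation}\label{EqColumns}
D(x)(\theta_{p_1}\cdots\theta_{p_k}\otimes\xi)=(\eta_{p_1}-x\theta_{p_1})\cdots(\eta_{p_k}-x\theta_{p_k})(1\otimes\xi).
\end{equation}
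Moving $e_p$ through a product in two stages gives $T_{lp}(yy')=\sum_mT_{mp}(y)T_{lm}(y')$, and so
\begin{equation}\label{EqLeibniz}
\eta_p(yy'\otimes\xi)=(-q)^k\sum_mT_{mp}(y)\,\eta_m(y'\otimes\xi)\qquad(y\in\Lambda^k).
\end{equation}
Formula \eqref{EqEta} makes sense for any matrix of operators, and it detects solutions.

\begin{Lem}\label{LemCriterion}
A self-adjoint matrix $Z$ is a solution if the linear map $e_p\otimes e_r\otimes\xi\mapsto\eta_p\eta_r(1\otimes\xi)$ factors through $\Lambda^2\otimes\mcH$.
\end{Lem}
\begin{proof}
This map is $\wedge X_2X_1=-q\wedge X_1R_1X_1$. So the self-adjoint operator $X_1R_1X_1$ preserves the kernel of $\wedge$, which is the $q^{-1}$-eigenspace of $R_1$. It therefore commutes with $R_1$.
\end{proof}

\subsection{The shape of a solution}

We order the minors $Z_{IJ}$ of a given size by comparing first the column sets $J$ and then the row sets $I$. For a self-adjoint shape $S$, write $Se_i=u_ie_{\tau(i)}$, with $\tau(i)=i$ if $u_i=0$. Let $P=\{p_1<\dots<p_M\}$ be its \emph{support}, the set of $i$ with $u_i\ne0$, and put $P_k=\{p_1,\dots,p_k\}$. The definition from \cite{DCM25} reads as follows.

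\begin{Def}\label{DefShape}
A solution $Z$ \emph{has shape $S$} if its minors of size greater than $M$ vanish and, for each $k\leq M$,
\begin{itemize}
\item the minors of size $k$ that precede $Z_{\tau(P_k),P_k}$ vanish, and
\item $Z_{\tau(P_k),P_k}$ is an injective positive operator multiplied by the ordinary minor $S_{\tau(P_k),P_k}$.
\end{itemize}
\end{Def}

These conditions determine $p_k$, $\tau(p_k)$ and $u_{p_k}$ successively, so a solution has at most one shape.

As $X_2X_3=X_3X_2$, the operator $X_2$ is itself a solution, on the Hilbert space $V\otimes\mcH$. We denote it by $\wZ$. It is the triangular coaction of \cite{DCM24} evaluated in the vector representation. Because $X_1X_2=X_2X_1$, \emph{the entries of $\wZ$ commute with the operator $Z$ on $V\otimes\mcH$}. Reading the identity $X_2\cdots X_{k+1}=R_1\cdots R_k(X_1\cdots X_k)R_k\cdots R_1$ on $\Lambda^k\otimes V\otimes\mcH$ gives the usual formula for this coaction on minors,
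\begin{equation}\label{EqTCoaction}
\wZ_{IJ}=\sum_{I'\leq I,\ J'\leq J}T_{I'I}^*T_{J'J}\otimes Z_{I'J'}.
\end{equation}
Here $T_{J'J}\in B(V)$ is defined by $R_k\cdots R_1(\theta_J\otimes v)=\sum_{J'}T_{J'J}v\otimes\theta_{J'}$. By \eqref{EqR} it vanishes unless $J'\leq J$, and $T_{JJ}=\diag(q^{-\delta_{a\in J}})_{a\in[N]}$.

Parts (a) and (b) of the next lemma go back to \cite{DCM25}, and part (c) to \cite{Mo25}.

\begin{Lem}\label{LemFirstMinor}
Let $A=Z_{IJ}$ be the first non-zero minor of a given size, and put $f(a)=\delta_{a\in I}+\delta_{a\in J}$.
\begin{enumerate}
\item[(a)] We have $AZ_{ab}=q^{f(a)-f(b)}Z_{ab}A$, and the same relation holds for $A^*$.
\item[(b)] If $Z$ is irreducible, then $A$ is injective, it is a unimodular multiple of $|A|$, and $\|A\|$ is an eigenvalue of $|A|$.
\item[(c)] If $Z$ has shape $S$, then so does every subrepresentation of $\wZ$.
\end{enumerate}
\end{Lem}
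\begin{proof}
By \eqref{EqTCoaction}, the minors of $\wZ$ preceding $\wZ_{IJ}$ vanish, and $\wZ_{IJ}=\diag(q^{-f(a)})\otimes A$. If all minors of $Z$ of some size vanish, so do those of $\wZ$. This proves (c). The fact that $\wZ_{IJ}$ commutes with $Z$ is the relation in (a), and taking adjoints gives the one for $A^*$.

In (b), the kernel of $A$ is invariant and hence zero. By (a),
\[
g(|A|)\,Z_{ab}=Z_{ab}\,g\big(q^{f(a)-f(b)}|A|\big)
\]
for bounded Borel functions $g$ on $[0,q^{-2}\|A\|]$. Taking $g(t)=t$ shows that the phase of $A$ commutes with every $Z_{ab}$, so it is a scalar. Taking indicator functions shows that every $q^{\Z}$-invariant set has spectral projection $0$ or $1$. The spectral measure of $|A|$ is therefore concentrated on one coset of $q^\Z$, and $\|A\|$ is an isolated point of the spectrum.
\end{proof}

\section{The characteristic polynomial and its roots}\label{SecRoots}

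Since $\Lambda^N$ is one-dimensional, $(x-X_1)\cdots(x-X_N)$ acts on $\Lambda^N\otimes\mcH$ as a polynomial $Q_Z(x)$ with coefficients in $\mcO_q(H(N))$. We will see that $Q_Z=\chi_Z$.

\begin{Lem}\label{LemShift}
The coefficients of $Q_Z$ are central, and on $V\otimes\mcH$ we have
\[
(x-Z)\,Q_{\wZ}(x)=(x-q^{-2}Z)\,Q_Z(x).
\]
\end{Lem}
\begin{proof}
By \eqref{EqT}, the map $\gamma=R_1\cdots R_N\colon V\otimes\Lambda^N\to\Lambda^N\otimes V$ is $q^{-1}$ times the flip. So $X_{N+1}=\gamma^*X_1\gamma$ acts on $V\otimes\Lambda^N\otimes\mcH$ as $q^{-2}Z$. It commutes with $X_1,\dots,X_N$, and hence with $Q_Z$. This argument is equally valid over the algebra itself, so $Q_Z$ is central. The product $\prod_{m=1}^{N+1}(x-X_m)$ commutes with $\gamma$. On $\Lambda^N\otimes V\otimes\mcH$ it equals the left hand side, and on $V\otimes\Lambda^N\otimes\mcH$ it equals the right hand side.
\end{proof}

\begin{Prop}\label{PropRoots}
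Suppose that $Q_Z$ is scalar. In this proposition, ``root'' means root of $Q_Z$.
\begin{enumerate}
\item[(a)] The spectrum of $Z$ consists of roots. Minors whose size exceeds the number of non-zero roots vanish.
\item[(b)] If $\lambda$ is an eigenvalue of $Z$, then $\wZ$ restricts to a solution on the $\lambda$-eigenspace. Its roots are those of $Z$, with one copy of $\lambda$ replaced by $q^{-2}\lambda$.
\item[(c)] Let $\Omega$ be a set of roots such that $q^{-2}\Omega$ contains no root. Then some ordering of the roots in which those in $\Omega$ come first is a joint eigenvalue of $X_1,\dots,X_N$. In particular, a root $\lambda$ is an eigenvalue of $Z$ whenever $q^{-2}\lambda$ is not a root.
\item[(d)] The polynomial $Q_Z$ is admissible.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) Let $v\in V^{\otimes N}\otimes\mcH$ be antisymmetric. As $\prod_m(x-X_m)v=Q_Z(x)v$, the spectral theorem gives $v=\sum_\mu v_\mu$, where $\mu$ runs over the orderings of the roots and $X_mv_\mu=\mu_mv_\mu$. In particular the roots are real. Every antisymmetric vector in $V^{\otimes k}\otimes\mcH$ is a sum of vectors obtained from such $v$ by applying linear functionals to the leftmost $N-k$ copies of $V$. So it is a sum of joint eigenvectors of $X_1,\dots,X_k$ with eigenvalues of the form $(\mu_1,\dots,\mu_k)$. Taking $k=1$ gives the first claim, and $D(0)=X_1\cdots X_k$ gives the second.

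(b) The entries of $\wZ$ commute with $Z$, so they preserve the eigenspace. Now apply Lemma \ref{LemShift}.

(c) Take $v\ne0$ as in (a). Among the $\mu$ with $v_\mu\neq0$, choose one that minimises the sum of the positions $m$ with $\mu_m\in\Omega$. Suppose that $\mu_m\notin\Omega$ and $\mu_{m+1}\in\Omega$, and let $\mu'$ be $\mu$ with these two entries exchanged. Then $v_{\mu'}=0$ by minimality. By \eqref{EqJM}, $R_m$ commutes with the projection onto the sum of the joint eigenspaces for $\mu$ and $\mu'$. Hence $R_mv_\mu=-qv_\mu$, and
\[
\mu_{m+1}v_\mu=R_mX_mR_mv_\mu=q^2\mu_mv_\mu .
\]
So $q^{-2}\mu_{m+1}$ is a root, contrary to the hypothesis.

(d) We have $X_2R_1-R_1X_1=\kappa X_2$. If $v$ is a unit joint eigenvector of $X_1,X_2$ with non-zero eigenvalues $\mu_1,\mu_2$, this gives $(1-\mu_1/\mu_2)\langle R_1v,v\rangle=\kappa$. Since $-q\le R_1\le q^{-1}$, it follows that
\begin{equation}\label{EqGap}
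\mu_1/\mu_2\notin(q^2,q^{-2}).
\end{equation}
Let $\lambda_1,\lambda_2,\dots$ be the non-zero roots of one sign, by decreasing modulus, and suppose that $\lambda_{i+1}/\lambda_i\notin\{q^2,q^4,\dots\}$. By (b) and (c), we may multiply a root by $q^{-2}$ whenever the new value is not already a root. In this way move $\lambda_1,\dots,\lambda_{i-1}$, in that order, far from the origin. Then move $\lambda_{i+1}$ until $\lambda_{i+1}/\lambda_i\in(q^2,1]$. Now (c) applies to $\Omega=\{\lambda_i,\lambda_{i+1}\}$ and contradicts \eqref{EqGap}.
\end{proof}

The next identity is a form of the product formula in \cite{GPS97}. We include a proof to fix the normalisation.

\begin{Lem}\label{LemQChi}
We have $Q_Z=\chi_Z$.
\end{Lem}
\begin{proof}
By Lemma \ref{LemShift}, the coefficients of $Q_Z-\chi_Z$ are polynomials in $\sigma_1,\dots,\sigma_N$. For the solution $Z=1$, the roots of $Q_Z$ are $1,q^2,\dots,q^{2N-2}$. Moving them, largest first, we reach a solution with roots $q^{-2n_1},\dots,q^{-2n_N}$, for any integers with $n_N\geq0$ and $n_i\geq n_{i+1}+2$. Replace it by an irreducible representation of the C$^*$-algebra that it generates. By Proposition \ref{PropRoots}(c) all $N$ roots are eigenvalues of $Z$, so \eqref{EqCH} forces $\chi_Z=Q_Z$ in this representation. The resulting values of $(\sigma_1,\dots,\sigma_N)$ are Zariski dense in $\C^N$.
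\end{proof}

For $\alpha,\beta>0$, we say that a polynomial, or a solution with scalar $\chi_Z$, is \emph{of class $(\alpha,\beta)$} if its non-zero roots lie in $\alpha q^{2\Z}\cup(-\beta q^{2\Z})$.

\begin{Cor}\label{CorMove}
Let $Z$ be an irreducible solution of shape $S$ and class $(\alpha,\beta)$. Every admissible polynomial $s$ of that class with the same signature as $\chi_Z$ is the central character of an irreducible solution of shape $S$.
\end{Cor}
\begin{proof}
Multiply $Z$ by a power of $q^2$ so that its roots are smaller in modulus than all non-zero roots of $s$. Then move the roots of each sign, largest first, to the corresponding roots of $s$. No root has to pass another one, and each step preserves the shape by Lemma \ref{LemFirstMinor}(c). We obtain a solution on a separable Hilbert space with shape $S$ and central character $s$. Decompose it as a direct integral of irreducibles \cite[Theorem 8.5.2]{Dix77}. Vanishing, positivity and injectivity of a decomposable operator pass to almost every fibre, so almost every fibre has shape $S$ and central character $s$.
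\end{proof}

\section{Eliminating the first column}\label{SecElim}

In this section $Z$ is a solution of size $N\geq1$, and $j$ is an index such that $Z_{i1}=Z_{1i}=0$ for all $i<j$. We call $j$ the \emph{pivot}, and put
\[
B=\{1,j\},\qquad C=[N]\setminus B .
\]
Thus $|B|=1$ if $j=1$. A generator $Z_{ab}$ is \emph{raising} if $a\in C$ and $b\in B$, \emph{lowering} if $a\in B$ and $b\in C$, and \emph{neutral} otherwise. By Lemma \ref{LemFirstMinor}(a), the neutral generators commute with $Z_{j1}$, so $Z_{j1}$ is normal. The lowering generators multiply its eigenvalues by $q^{2/|B|}$, and the raising generators multiply them by $q^{-2/|B|}$.

We use the reflection equation in the form $\hat RF=F\hat R$, where $F=X_1R_1X_1$. The entry of $F$ in row $e_a\otimes e_i$ and column $e_b\otimes e_l$ is
\begin{equation}\label{EqF}
F^{ai}_{bl}=q^{-\delta_{ab}}Z_{ib}Z_{al}+\kappa\,\delta_{ab}\sum_{p<b}Z_{ip}Z_{pl}.
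\end{equation}

\begin{Lem}\label{LemOrder}
Let $\mcK\subseteq\mcH$ be a subspace that is killed by the raising generators and on which $Z_{j1}$ is a scalar $w\neq0$. In the subrepresentation generated by $\mcK$, the $w$-eigenspace of $Z_{j1}$ is the closed span of the words in neutral generators applied to $\mcK$. It is the top eigenspace of $|Z_{j1}|$ there, and it is killed by the raising generators.
\end{Lem}
\begin{proof}
Call a product of two generators \emph{ordered} if its left factor is not raising. We claim that if $Z_{ib}$ is raising and $Z_{al}$ is not, then $Z_{ib}Z_{al}$ is a linear combination of ordered products. For $b\neq l$, one of $\hat R^{\pm1}$ sends $e_b\otimes e_l$ to $e_l\otimes e_b$. As $F=\hat R^{\mp1}F\hat R^{\pm1}$, we get the first of the following statements, and the second is obtained in the same way from the rows:
\[
F^{ai}_{bl}\in\operatorname{span}\{F^{ai}_{lb},F^{ia}_{lb}\}\quad(b\ne l),\qquad\qquad
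F^{ai}_{bl}\in\operatorname{span}\{F^{ia}_{bl},F^{ia}_{lb}\}\quad(a\ne i).
\]
Suppose that $a\in B$. By the second statement, $F^{ai}_{bl}$ is a combination of products whose left factor lies in row $a$, and these are ordered. The terms $Z_{ip}Z_{pl}$ in \eqref{EqF} are ordered if $p\in C$, and are covered by induction on $b$ if $p\in B$. This proves the claim for $a\in B$. Otherwise $a,l\in C$, and $Z_{ib}Z_{al}=F^{ai}_{bl}$. By the first statement this is a combination of $Z_{il}Z_{ab}$, $Z_{al}Z_{ib}$, and terms $Z_{ip}Z_{pb}$ and $Z_{ap}Z_{pb}$. Each of these is ordered or falls under the previous case.

By the claim and induction on the length of a word, the words without raising generators, applied to $\mcK$, span an invariant subspace. Such a word produces eigenvectors of $Z_{j1}$, with eigenvalue $w$ if it is neutral and with an eigenvalue of smaller modulus otherwise. The lemma follows.
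\end{proof}

\begin{Def}\label{DefVacuum}
A \emph{vacuum} for the pivot $j$ is a closed subspace $\mcK\neq0$ that is killed by the raising generators, is invariant under the neutral ones, and on which $(Z_{ab})_{a,b\in B}$ is a scalar matrix $E$. We write $w=E_{j1}$ and $d=E_{jj}$, so that
\[
E=(d)\quad\text{if }j=1,\qquad\qquad E=\begin{pmatrix}0&\bar w\\ w&d\end{pmatrix}\quad\text{if }j>1 .
\]
The \emph{reduced matrix} is the self-adjoint matrix $W$ of operators on $\mcK$ given by
\begin{equation}\label{EqW}
W_{il}=q^{\delta_{i<j}+\delta_{l<j}}Z_{il}-(1-q^2)\,d\,\delta_{il}\,\delta_{i>j}\qquad(i,l\in C).
\end{equation}
\end{Def}

\begin{Lem}\label{LemSylvester}
The reduced matrix of a vacuum $\mcK$ is a solution. For $\xi\in\mcK$ and $J\subseteq C$ we have
\begin{equation}\label{EqSyl1}
D(x)(\theta_J\theta_B\otimes\xi)=\det(E-x)\sum_{I\subseteq C}q^{n_I(j)-n_J(j)}\,\theta_I\theta_B\otimes W_{IJ}(x)\xi .
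\end{equation}
If $j>1$ and $J\subseteq\{2,\dots,j-1\}$, then also
\begin{equation}\label{EqSyl2}
D(0)(\theta_J\theta_1\otimes\xi)=w\sum_{I\subseteq C}q^{n_I(j)-n_J(j)}\,\theta_I\theta_j\otimes W_{IJ}\xi .
\end{equation}
In particular, $\chi_Z(x)=\det(x-E)\,\chi_W(x)$ on $\mcK$.
\end{Lem}
\begin{proof}
Put $W'=GWG^{-1}$, where $G=\diag(q^{\delta_{i<j}})_{i\in C}$, and let $\eta'_p$ be the operators \eqref{EqEta} of $W'$. Since $G\otimes G$ commutes with $\hat R$, this conjugation does not affect \eqref{EqRE} or the hypothesis of Lemma \ref{LemCriterion}, and it multiplies $W_{IJ}(x)$ by $q^{n_I(j)-n_J(j)}$.

First, $D(x)(\theta_B\otimes\xi)=\det(E-x)\,\theta_B\otimes\xi$. This is clear for $j=1$. For $j>1$ it follows from \eqref{EqColumns} and
\[
\eta_1(1\otimes\xi)=w\,\theta_j\otimes\xi,\qquad
\eta_j(\theta_j\otimes\xi)=-\bar w\,\theta_j\theta_1\otimes\xi,\qquad
\eta_j(\theta_1\otimes\xi)=d\,\theta_j\theta_1\otimes\xi .
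\]

Next we compute $\eta_m(\theta_B\otimes\xi)$ for $m\in C$ from \eqref{EqT} and \eqref{EqEta}. Only $l=m$ and $l\in B$ occur. For $l\in B$, the operator $Z_{il}$ kills $\xi$ if $i\in C$, and $\theta_{B\setminus\{l\}}\theta_i=0$ if $i\in B\setminus\{l\}$. Moreover $Z_{11}=0$ unless $j=1$. So of these terms only $i=l=j$ survives, and
\[
\eta_m(\theta_B\otimes\xi)=(-q)^{|B|}\sum_{i\in C}\theta_B\theta_i\otimes Z_{im}\xi-\delta_{m>j}\,q\kappa d\,\theta_m\theta_B\otimes\xi
=\sum_{i\in C}\theta_i\theta_B\otimes W'_{im}\xi ,
\]
because $(-q)^{|B|}\theta_B\theta_i=q^{2\delta_{i<j}}\theta_i\theta_B$ and $q\kappa=1-q^2$. By \eqref{EqLeibniz}, for $p\in C$ and $y$ a product of $\theta_i$ with $i\in C$,
\[
\eta_p(y\theta_B\otimes\xi)=\eta'_p(y\otimes\xi)\,\theta_B .
\]
Hence, for $p_1,\dots,p_k\in C$,
\[
D(x)(\theta_{p_1}\cdots\theta_{p_k}\theta_B\otimes\xi)=\det(E-x)\,\big[(\eta'_{p_1}-x\theta_{p_1})\cdots(\eta'_{p_k}-x\theta_{p_k})(1\otimes\xi)\big]\theta_B .
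\]
Take $k=2$, cancel the polynomial $\det(E-x)$ and put $x=0$. Lemma \ref{LemCriterion} then shows that $W$ is a solution. For general $k$ we get \eqref{EqSyl1}, and the case $J=C$ gives the formula for $\chi_Z$ by Lemma \ref{LemQChi}.

Finally, for $1<m<j$ we have $Z_{1m}=0$, so
\[
\eta_m(\theta_j\otimes\xi)=-q\sum_{i\in C}\theta_j\theta_i\otimes Z_{im}\xi=\sum_{i\in C}\theta_i\theta_j\otimes W'_{im}\xi .
\]
Only $m\leq p$ occurs in \eqref{EqLeibniz}. Starting from $\eta_1(1\otimes\xi)=w\,\theta_j\otimes\xi$, the same argument gives \eqref{EqSyl2}.
\end{proof}

Now let $Z$ be irreducible. If its first column is zero, we take $j=1$ and $\mcK=\mcH$. This is a vacuum with $E=(0)$, and $Z=0\oplus W$. Otherwise we let $Z_{j1}$ be the first non-zero entry of that column, and we let $\mcK$ be the top eigenspace of $|Z_{j1}|$, which is non-zero by Lemma \ref{LemFirstMinor}(b).

\begin{Prop}\label{PropData}
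\leavevmode
\begin{enumerate}
\item[(a)] The space $\mcK$ just defined is a vacuum, and its reduced matrix $W$ is irreducible. We call $(j,E,W)$ the \emph{data} of $Z$.
\item[(b)] An irreducible solution is determined up to equivalence by $j$, $E$ and the equivalence class of $W$.
\item[(c)] Suppose that a solution has a vacuum for the pivot $j$ whose reduced matrix $W$ is irreducible, and that either $w\neq0$, or $j=1$ and the first column is zero. Then this vacuum generates an irreducible subrepresentation with data $(j,E,W)$.
\end{enumerate}
\end{Prop}
\begin{proof}
All three statements are clear if the first column is zero, so assume that it is not.

(a) The space $\mcK$ is killed by the raising generators and is invariant under the neutral ones. By Lemma \ref{LemFirstMinor}(b), $Z_{j1}$ is a non-zero scalar on it. A non-zero closed subspace of $\mcK$ that is invariant under the neutral generators generates $\mcH$, so it equals $\mcK$ by Lemma \ref{LemOrder}. Thus the neutral generators act irreducibly on $\mcK$. For $k,l\in C$, the entry of $\hat RF=F\hat R$ in row $e_k\otimes e_j$ and column $e_l\otimes e_j$ reads
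\[
Z_{kl}Z_{jj}-Z_{jj}Z_{kl}=\kappa\,(\delta_{l>j}-\delta_{k>j})\,Z_{jl}Z_{kj},
\]
and the right hand side kills $\mcK$. So $Z_{jj}$ commutes on $\mcK$ with all neutral generators, and is a scalar there. Hence $\mcK$ is a vacuum and $W$ is irreducible.

(b) Let $Z$ and $Z'$ have the same $j$ and $E$, and let $\Gamma\subseteq\mcK\oplus\mcK'$ be the graph of a unitary intertwiner from $W$ to $W'$. Then $\Gamma$ is a vacuum for $Z\oplus Z'$. By Lemma \ref{LemOrder}, the subrepresentation generated by $\Gamma$ meets $\mcK\oplus\mcK'$ in $\Gamma$. It is therefore none of $0$, $\mcH$, $\mcH'$ and $\mcH\oplus\mcH'$, so $Z$ and $Z'$ are equivalent.

(c) By Lemma \ref{LemOrder}, the vacuum is the top eigenspace of $|Z_{j1}|$ in the subrepresentation that it generates. An operator in the commutant of this subrepresentation preserves the vacuum and commutes with $W$. It is thus a scalar on the vacuum, and hence everywhere.
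\end{proof}

\section{The shape and roots of an irreducible}\label{SecShapeRoots}

For a matrix $E$ occurring in the data of an irreducible solution, put $S_E=(\sgn d)$ if $j=1$, and $S_E=\left(\begin{smallmatrix}0&\bar u\\ u&0\end{smallmatrix}\right)$ with $u=w/|w|$ if $j>1$. The matrices $E$ and $S_E$ have the same signature.

\begin{Prop}\label{PropShape}
Every irreducible solution $Z$ has a self-adjoint shape $S$, whose signature is that of $\chi_Z$. If $Z$ has data $(j,E,W)$ and $W$ has shape $S_W$, then $S=S_E\oplus S_W$ on $V_B\oplus V_C$.
\end{Prop}
\begin{proof}
We use induction on $N$, and define $S$ by the stated formula. It has the signature of $\chi_Z(x)=\det(x-E)\chi_W(x)$. If the first column of $Z$ is zero, then by \eqref{EqColumns} we have $Z_{IJ}=W_{IJ}$ for $I,J\subseteq C$, and all other minors vanish. So $Z$ has shape $S$.

Suppose that the first column is not zero. Then $B$ lies in the support $P$ of $S$, and $P\setminus B$ is the support of $S_W$. The minors of size greater than $M=|P|$ vanish by Proposition \ref{PropRoots}(a). Let $k\leq M$. By Lemma \ref{LemFirstMinor}(b), it suffices to show that $Z_{\tau(P_k),P_k}$ is the first minor of size $k$ that does not kill $\mcK$, and that on $\mcK$ it is $S_{\tau(P_k),P_k}$ times a positive operator.

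Call a column set $J$ \emph{good} if either $B\subseteq J$, or $1\in J\subseteq[j-1]$. For $I\subseteq C$, put $I^+=I\cup B$ in the first case and $I^+=I\cup\{j\}$ in the second. For good $J$, formulas \eqref{EqSyl1} and \eqref{EqSyl2} say that on $\mcK$
\[
Z_{I^+,J}=c_{IJ}\,W_{I,J\setminus B}\qquad\text{with scalars } c_{IJ}\neq0,
\]
and that the other minors with column set $J$ vanish. The ordinary minors of $S$ and $S_W$ satisfy the same two formulas, with $q=1$ and with $S_E$ in place of $E$. This substitution does not change the phase of $c_{IJ}$.

The set $P_k$ is good, $P_k\setminus B$ is an initial segment of the support of $S_W$, and $I\mapsto I^+$ preserves the order. By induction, $Z_{\tau(P_k),P_k}$ has the required form on $\mcK$, and the earlier minors with column set $P_k$ kill $\mcK$.

It remains to consider $J<P_k$. Such a set has an initial segment $J_0=P_{m-1}\cup\{p\}$ with $m\geq2$ and $p_{m-1}<p<p_m$. This segment is good, since either $j\in P_{m-1}$ or $j\geq p_m$. The set $J_0\setminus B$ consists of an initial segment of the support of $S_W$, followed by an index that precedes all remaining elements of that support. So every minor of $W$ with this column set vanishes, and $D(0)$ kills $\theta_{J_0}\otimes\mcK$. As $\theta_J$ is a multiple of $\theta_{J\setminus J_0}\theta_{J_0}$, it also kills $\theta_J\otimes\mcK$ by \eqref{EqColumns}.
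\end{proof}

\begin{Prop}\label{PropExtreme}
Let $Z$ be irreducible with data $(j,E,W)$, and let $\lambda\neq0$ be an eigenvalue of $E$. Then $\lambda$ has the largest modulus among the roots of $Z$ of its sign.
\end{Prop}
\begin{proof}
The operator $\hat R$ restricts to the braid operator of $V_B$, and $Z$ acts on $V_B\otimes\mcK$ as $E\otimes1$. Hence $E$ is a solution of size $|B|$, and on $V_B^{\otimes n}\otimes\mcK$ the operators $X_m$ of $Z$ restrict to those of $E$. By Lemma \ref{LemSylvester} we have $\chi_E(x)=\det(x-E)$, so $\lambda$ is the only root of $E$ of its sign. It can therefore be moved indefinitely by Proposition \ref{PropRoots}(b) and (c). This means that $(\lambda,q^{-2}\lambda,\dots,q^{2-2n}\lambda)$ is a joint eigenvalue of $X_1,\dots,X_n$ for every $n\geq1$.

Now apply Proposition \ref{PropRoots}(b) to $Z$, $n$ times. The corresponding joint eigenspace in $V^{\otimes n}\otimes\mcH$ carries a solution whose roots are those of $Z$, with $\lambda$ replaced by $q^{-2n}\lambda$. Its non-zero roots are simple, so $q^{-2n}\lambda$ is not a root of $Z$. Since $\chi_Z$ is admissible, these were the only candidates for a root of the same sign and larger modulus.
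\end{proof}

\section{Constructing representations of a given shape}\label{SecConstr}

Let $\zeta_0,\zeta_1,\dots$ be the standard basis of $\ell^2=\ell^2(\Z_{\geq0})$, and put $\sfa\zeta_n=\sqrt{1-q^{2n}}\,\zeta_{n-1}$ and $\sfc\zeta_n=q^n\zeta_n$. Let $U_m$ be the $N\times N$ matrix that equals
\[
\begin{pmatrix}\sfa&q\sfc\\ \sfc&-\sfa^*\end{pmatrix}
\]
in the rows and columns $m,m+1$, and the identity elsewhere. It is a unitary matrix that satisfies the relations of $\mcO_q(U(N))$. By the adjoint coaction (see \cite{KS97,DCM24}), if $Z$ is a solution on $\mcH$, then $U_m^*ZU_m$ is a solution on $\mcH\otimes\ell^2$.

In the following proof, Step 1 is an operator-valued version of Mudrov's characters \cite{Mud02}, and the vector $\varphi$ in Step 3 is the one used in \cite[Section 4.1]{Mo25}.

\begin{Lem}\label{LemBuild}
Let $\alpha,\beta>0$, and let $W$ be an irreducible solution of size $n\geq0$ with $(W-q^2\alpha)(W+q^2\beta)=0$. Let $E=\left(\begin{smallmatrix}0&\bar w\\ w&d\end{smallmatrix}\right)$, where $|w|^2=\alpha\beta$ and $d=\alpha-\beta$, so that $E$ has eigenvalues $\alpha$ and $-\beta$.
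\begin{enumerate}
\item[(a)] For $2\leq j\leq n+2$, there is an irreducible solution of size $n+2$ with data $(j,E,W)$.
\item[(b)] For $\lambda\in\{\alpha,-\beta\}$, there is an irreducible solution of size $n+1$ with data $(1,(\lambda),W)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $N=n+2$.

\emph{Step 1: the pivot $j=N$.} Let $Y=q^{-2}W$, so that $Y^2=dY+|w|^2$. With $B=\{1,N\}$, put $Z=E\oplus Y$ on $(V_B\oplus V_C)\otimes\mcK$, where $\mcK$ is the space of $W$. We check \eqref{EqRE} on three invariant summands. On $V_C\otimes V_C$ it is the equation for $Y$. On $V_B\otimes V_B$, formula \eqref{EqF} shows that the antisymmetric vector $e_1\otimes e_N-q\,e_N\otimes e_1$ is an eigenvector of the self-adjoint matrix $F$, so $F$ commutes with $\hat R$. On $(V_B\otimes V_C)\oplus(V_C\otimes V_B)$, identify the two summands by the flip, and let $e_{11},e_{NN}$ be the diagonal matrix units of $V_B$. Then
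\[
R_1=\begin{pmatrix}\kappa e_{NN}&1\\1&\kappa e_{11}\end{pmatrix},\qquad
X_1=\begin{pmatrix}Y&0\\0&E\end{pmatrix},\qquad
(R_1X_1)^2=\begin{pmatrix}\kappa^2e_{NN}Y^2+EY&\kappa(e_{NN}EY+Ee_{11}E)\\ \kappa(e_{NN}Y^2+e_{11}EY)&EY\end{pmatrix}.
\]
Equation \eqref{EqRE} says that the last matrix is self-adjoint. Since $e_{NN}E-Ee_{11}=d\,e_{NN}$ and $Ee_{11}E=|w|^2e_{NN}$, this amounts to $Y^2=dY+|w|^2$. So $Z$ is an irreducible solution with data $(N,E,W)$.

\emph{Step 2: from the pivot $j\geq3$ to the pivot $m=j-1$.} Let $Z$ have data $(j,E,W)$ and vacuum $\mcK$, and put $\hZ=U_m^*ZU_m$. Then $\hZ_{i1}=0$ for $i<m$, and $\hZ_{m1}=Z_{j1}\otimes\sfc$. The top eigenspace of $|\hZ_{m1}|$ is $\hK=\mcK\otimes\zeta_0$, so $\hK$ is killed by the raising generators for the pivot $m$ and is invariant under the neutral ones. We have
\[
U_m(e_m\otimes\zeta_0)=e_j\otimes\zeta_0,\qquad U_m(e_j\otimes\zeta_0)=q\,e_m\otimes\zeta_0-\sqrt{1-q^2}\,e_j\otimes\zeta_1 .
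\]
So on $\hK\cong\mcK$ the block $(\hZ_{ab})_{a,b\in\{1,m\}}$ is $E$, and for $i,l\notin\{1,m,j\}$,
\[
\hZ_{il}=Z_{il},\qquad \hZ_{ij}=qZ_{im},\qquad \hZ_{jj}=q^2Z_{mm}+(1-q^2)d .
\]
Substituting in \eqref{EqW} shows that $\hK$ is a vacuum whose reduced matrix is again $W$. By Proposition \ref{PropData}(c) it generates an irreducible solution with data $(m,E,W)$. This proves (a).

\emph{Step 3: proof of (b).} Let $Z$ have data $(2,E,W)$ and vacuum $\mcK$, and put $\hZ=U_1^*ZU_1$. Let $\mu=d-\lambda$ be the other eigenvalue of $E$, with eigenvector $v=(t,1)$. The recursion
\[
\sqrt{1-q^{2k+2}}\,\varphi_{k+1}=tq^k\varphi_k,\qquad\varphi_0=1,
\]
defines a vector $\varphi\in\ell^2$ with $\sfa\varphi=t\sfc\varphi$. Thus $U_1(e_1\otimes\varphi)=v\otimes\sfc\varphi$. As $Z$ acts on $V_B\otimes\mcK$ as $E\otimes1$, on $\hK=\mcK\otimes\varphi$ we get $\hZ_{11}=\mu$ and $\hZ_{i1}=0$ for $i>1$. By Lemma \ref{LemOrder}, $\hK$ is contained in a vacuum of $\hZ$ for the pivot $1$. Its reduced matrix
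\[
Z'_{il}=\hZ_{il}-(1-q^2)\mu\,\delta_{il}\qquad(2\leq i,l\leq N)
\]
is a solution of size $n+1$, by Lemma \ref{LemSylvester}.

From the form of $U_1$ we have $q^2\hZ_{11}+\hZ_{22}=(q^2Z_{11}+Z_{22})\otimes1$. For $i,l>2$ we also have $\hZ_{i2}=Z_{i1}\otimes q\sfc-Z_{i2}\otimes\sfa^*$ and $\hZ_{il}=Z_{il}\otimes1$. Hence on $\hK$,
\[
Z'_{22}=d-\mu=\lambda,\qquad Z'_{i2}=0,\qquad Z'_{il}-(1-q^2)\lambda\,\delta_{il}=Z_{il}-(1-q^2)d\,\delta_{il}=W_{il}.
\]
So $\hK$ is a vacuum for $Z'$, with pivot in its first row, scalar block $(\lambda)$ and reduced matrix $W$. Now apply Proposition \ref{PropData}(c).
\end{proof}

Lemma \ref{LemBuild} will produce the invertible shapes, and the others are obtained by deleting rows and columns. For a matrix $A$, let $A^\circ$ be $A$ without its last row and column. By \eqref{EqF}, if $Z$ is a solution, then so is $Z^\circ$.

\begin{Lem}\label{LemCorner}
Let $Z$ be an irreducible solution of size $N\geq1$, shape $S$ and class $(\alpha,\beta)$. Then $Z^\circ$ has an irreducible subrepresentation of shape $S^\circ$ and class $(\alpha,\beta)$.
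\end{Lem}
\begin{proof}
The case $N=1$ is trivial. Let $N\geq2$, and let $Z$ have data $(j,E,W)$ and vacuum $\mcK$. If $j=N$, then the first column of $Z^\circ$ is zero, and $Z^\circ$ restricts to $0\oplus q^{-2}W$ on $\mcK$. This has shape $0\oplus S_W=S^\circ$.

If $j<N$, then by induction $W^\circ$ has an irreducible subrepresentation of shape $S_W^\circ$ and class $(\alpha,\beta)$. Its space is a vacuum for $Z^\circ$ with the same $j$ and $E$. By Propositions \ref{PropData}(c) and \ref{PropShape}, it generates an irreducible subrepresentation of shape $S_E\oplus S_W^\circ=S^\circ$. In both cases the class is given by Lemma \ref{LemSylvester}.
\end{proof}

\section{Classification of irreducibles}\label{SecClass}

By Propositions \ref{PropRoots}(d) and \ref{PropShape}, an irreducible solution has an admissible central character and a self-adjoint shape, and these have the same signature. The next two theorems therefore complete the proof of Theorem \ref{TheoMain}.

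\begin{Theorem}
Two irreducible solutions with the same shape $S$ and the same central character $s$ are unitarily equivalent.
\end{Theorem}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. It is enough to recover the data $(j,E,W)$ from $(S,s)$, by Proposition \ref{PropData}(b). By Proposition \ref{PropShape}, $S$ determines $j=\tau(1)$, $S_E$ and $S_W$. If $S_E=(0)$, then $E=(0)$. Otherwise Proposition \ref{PropExtreme} gives the eigenvalues of $E$. For $j=1$, the eigenvalue is the extreme root of $s$ with the sign of $S_E$. For $j>1$, the eigenvalues are the largest and the smallest root of $s$. They determine $d$ and $|w|$, and $S_E$ gives the phase of $w$. So $E$ is determined, and with it $\chi_W(x)=s(x)/\det(x-E)$. By induction, $W$ is determined up to equivalence.
\end{proof}

\begin{Theorem}
Let $S$ be a self-adjoint shape, and let $s$ be an admissible polynomial of the same signature. Then there is an irreducible solution with shape $S$ and central character $s$.
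\end{Theorem}
\begin{proof}
Choose $\alpha,\beta>0$ such that $s$ is of class $(\alpha,\beta)$. By Corollary \ref{CorMove} and Proposition \ref{PropShape}, it suffices to find an irreducible solution of shape $S$ and class $(\alpha,\beta)$. Pairing each index outside the support of $S$ with a new index greater than $N$ exhibits $S$ as the upper left corner of an invertible self-adjoint shape. By Lemma \ref{LemCorner}, we may therefore assume that $S$ is invertible.

For invertible shapes we use induction on the size, starting from size $0$. Put $j=\tau(1)$ and $B=\{1,j\}$, and write $S=S_B\oplus S_C$ on $V_B\oplus V_C$. By induction and Corollary \ref{CorMove}, there is an irreducible solution $W$ of shape $S_C$ whose positive roots are $q^2\alpha,q^4\alpha,\dots$ and whose negative roots are $-q^2\beta,-q^4\beta,\dots$, with no gaps. By Proposition \ref{PropRoots}(a), the spectrum of $W$ consists of roots. If $\lambda$ is an eigenvalue, then $q^{-2}\lambda$ is not a root, since otherwise part (b) of that proposition would produce a double root, contrary to part (d). Hence $(W-q^2\alpha)(W+q^2\beta)=0$.

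Lemma \ref{LemBuild} now gives an irreducible solution with data $(j,E,W)$, where $S_E=S_B$ and the eigenvalues of $E$ lie in $\{\alpha,-\beta\}$. It has shape $S$ by Proposition \ref{PropShape}, and it is of class $(\alpha,\beta)$ by Lemma \ref{LemSylvester}.
\end{proof}

\end{document}
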